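\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Local symmetries and Hurwitz equivalence]{Local symmetries and Hurwitz equivalence \\ for Lefschetz fibrations with multisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Hayano that Lefschetz fibrations with multisections are classified by the Hurwitz equivalence classes of their monodromy factorizations. The square of a local monodromy locates the subsurface on which it is supported, and the monodromy then determines the coordinates on this subsurface up to isotopy and a linear symmetry of the local model. When the multisection passes through a node, this comes down to the fact that an involution in $\PSL_2(\Z)$ generates its own centralizer.
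\end{abstract}

\maketitle

\section{Introduction}

Through the work of Donaldson \cite{Donaldson} and Gompf \cite{GS}, questions about symplectic $4$--manifolds can be turned into questions about Lefschetz fibrations, and hence about products of Dehn twists. Symplectic surfaces enter this picture as \emph{multisections}, or \emph{$n$--sections}: surfaces which the fibration maps onto the base as $n$--fold branched coverings \cite{DS}. Baykur and Hayano \cite{BH1} showed how to record a multisection in the monodromy, by marking the $n$ points where it meets a regular fiber $\Sigma_g$.

The result is a factorization of the identity in the mapping class group $\Mod(\Sigma_g;\{s_1,\ldots,s_n\})$. Its factors are Dehn twists, half twists, and twists along curves through two marked points. The last kind occurs where the multisection is branched at a node of a fiber. The factorization is well defined up to Hurwitz equivalence, and it is a complete invariant. Our aim in this article is a simple proof of this fact, under the conventions of \cite{BH2}, which are recalled below.

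\begin{theorem}[Baykur--Hayano {\cite[Theorem 1.1]{BH2}}]\label{mainthm}
Let $g,n\geq 1$. Taking monodromy gives a bijection
\[
\left\{\begin{array}{c}
\text{isomorphism classes of}\\
\text{genus--$g$ Lefschetz fibrations}\\
\text{with $n$--sections}
\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}
\text{Hurwitz equivalence classes of}\\
\text{positive factorizations of $1$}\\
\text{in $\Mod(\Sigma_g;\{s_1,\ldots,s_n\})$}
\end{array}\right\}.
\]
\end{theorem}

\noindent The proof works whenever $2-2g-n<0$. It therefore covers all of \cite[Theorem 3.1]{BH2}, including the theorem of Kas \cite{Kas} and Matsumoto \cite{Matsumoto} for $g\geq 2$ and $n=0$, which we do not assume.

The only earlier proof we know of is the original one. It first shows that a half twist determines its arc, and that a twist through two marked points determines its curve, by a long case analysis of bigons \cite[Lemmas 3.2--3.4]{BH2}. It then adapts Matsumoto's vertical isotopies to extend an isomorphism over each of three kinds of special fibers. Here a single lemma replaces both steps. The square of each factor is the boundary twist of a disk or an annulus, so this subsurface is determined by the factor. The remaining ambiguity is a mapping class of a sphere with at most four punctures, and it is induced by a linear symmetry of the local model. This symmetry gives the isomorphism near the special fiber by a formula. Apart from general differential topology, we use only the Earle--Eells theorem and three textbook facts on mapping class groups.

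The plan of matching neighborhoods of the singular fibers and appealing to Earle--Eells elsewhere goes back to \cite{Kas, Matsumoto}, and the local models are those of \cite{BH1}. Two of our ideas have counterparts in the topological classification of singular fibrations with unmarked fibers. Funar \cite[\S2]{Funar} assembles such fibrations from disk blocks, and recovers the Milnor fiber as the support of the local monodromy. Zhang \cite[\S3.2]{Zhang} compares torus fibrations whose singular fibers are \emph{locally symmetric}, meaning that mapping classes commuting with the local monodromy extend over a neighborhood of the fiber. What we add is the reduction to $\PSL_2(\Z)$, which shows that linear symmetries suffice for a multisection through a node.

Section~\ref{S:models} sets up the local models and realizes every positive factorization. The proof of Theorem~\ref{mainthm} is completed in Section~\ref{S:equivalence}.

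\section{Multisections, local models, and positive factorizations}\label{S:models}

Manifolds are smooth and oriented. Charts, diffeomorphisms and codimension zero embeddings preserve orientations. We write $\Sigma=\Sigma_g$ and $P=\{s_1,\ldots,s_n\}$. The group $\Diff(\Sigma;P)$ of diffeomorphisms preserving the set $P$ has identity component $\Diff_0(\Sigma;P)$ and group of components $\Mod(\Sigma;P)$. The closed unit disk in $\C$ is denoted by $D$.

\subsection{Lefschetz fibrations and multisections} \

Let $X$ be a closed connected $4$--manifold. A smooth map $f\colon X\to S^2$ is a \emph{Lefschetz fibration} if it has the form $z^2+w^2$ in suitable complex charts at each point of its critical set $\Crit(f)$. Its \emph{genus} is that of a regular fiber.

\begin{definition}[\cite{BH1,BH2}]\label{D:multisection}
An \emph{$n$--section} of $f$ is a closed surface $S\subset X$, not necessarily connected, such that:
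\begin{enumerate}
\item $f|_S$ is an $n$--fold simple branched covering, which we use to orient $S$;
\item at a branch point $x\notin\Crit(f)$, the isomorphism $T_xX/T_xS\to T_{f(x)}S^2$ induced by $df_x$ preserves orientations;
\item at a branch point $x\in \Crit(f)$, there are charts in which $f=z^2+w^2$ and $S=\{w=0\}$.
\end{enumerate}
\end{definition}

Critical points of $f$ and branch points of $f|_S$ will be called \emph{special points}, and their images \emph{special values}. We keep the standing assumptions of \cite[\S2.2]{BH2} on a \emph{triple} $(X,f,S)$. First, distinct special points have distinct images. Second, $f$ is relatively minimal; equivalently, no vanishing cycle is null-homotopic in $\Sigma$. An \emph{isomorphism} from $(X,f,S)$ to $(X',f',S')$ is a diffeomorphism $\Phi\colon (X,S)\to (X',S')$ with $f'\circ\Phi=\phi\circ f$ for some diffeomorphism $\phi$ of the base. Fibers are always regarded as marked by their intersection with the multisection. Away from the special values they form a bundle with fiber $(\Sigma,P)$.

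\subsection{Local models and their symmetries} \

There are three models. Each consists of a function $q$ and a subset $Z$ of $\C^2$, and comes with a finite group $G$ of linear symmetries preserving both:
\[
\begin{array}{c|c|c|l}
\text{type} & q(u,v) & Z & \text{generators of } G\\ \hline
\mathrm{I} & uv & \emptyset & \rho(u,v)=(-u,-v),\quad \iota(u,v)=(v,u)\\
\mathrm{II} & v & \{v=u^2\} & \rho(u,v)=(-u,v)\\
\mathrm{III} & uv & \{v=u\} & \rho(u,v)=(-u,-v),\quad \iota(u,v)=(v,u)
\end{array}
\]
In each case we put
\[
M=\{|q|\leq 1,\ |u|\leq 3,\ |v|\leq 3\},\qquad K=M\cap\{\max(|u|,|v|)\geq 2\},
\]
and $N=M\cap q^{-1}(1)$. In the coordinate $u$, the fiber $N$ is the annulus $1/3\leq |u|\leq 3$ in types I and III, and the disk $|u|\leq 3$ in type II. Its marked points $N\cap Z$ are $u=\pm1$ in types II and III. The symmetries act on $N$ by $\rho(u)=-u$ and $\iota(u)=1/u$.

The collar $K$ misses $Z$, and each of its points has exactly one coordinate of modulus at least $2$. Let $r\colon K\to K\cap N$ be the projection which keeps that coordinate fixed. Then $r$ commutes with $G$, and $(q,r)\colon K\to D\times (K\cap N)$ is a diffeomorphism.

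A \emph{placement} is an embedding $e\colon N\to\Sigma$ with $e^{-1}(P)=N\cap Z$, where in types I and III we require the curve $c=e(\{|u|=1\})$ not to be null-homotopic in $\Sigma$. Its \emph{block} is
\[
Y_e=M\ \cup\ \bigl(D\times(\Sigma\setminus e(N\setminus K))\bigr),
\]
with $p\in K$ glued to $(q(p),e(r(p)))$. The block maps to $D$ by $q$ and the first projection, and contains the $n$--section $(M\cap Z)\cup (D\times (P\setminus e(N)))$. We identify its fiber over $1$ with $(\Sigma,P)$ by $e\cup \id$.

\begin{lemma}\label{L:block}
Every special value of a triple $(X,f,S)$ is the center of an arbitrarily small disk chart $\psi\colon U\to D$ with the following property. Any identification of the fiber over $\psi^{-1}(1)$ with $(\Sigma,P)$ extends to an isomorphism $f^{-1}(U)\to Y_e$ covering $\psi$, for some placement $e$.
\end{lemma}

\begin{proof}
Let $x$ be the special point. If $x\in\Crit(f)$, the coordinates $u=z+iw$, $v=z-iw$ give model I or III. Otherwise, choose coordinates $u$ on $S$ and $\psi$ on the base such that $v=\psi\circ f$ equals $u^2$ on $S$, and extend $u$ smoothly to a neighborhood of $x$ in $X$. By Definition~\ref{D:multisection}(2), $(u,v)$ is an oriented chart at $x$, and it gives model II. The dilation $(\lambda u,\lambda v)$, or $(\lambda u,\lambda^2v)$ in type II, preserves $Z$ and multiplies $q$ by $\lambda^2$. After rescaling, we may thus assume that the chart contains $M$, and that $U=\psi^{-1}(D)$ is as small as we like.

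The compact manifold $E=f^{-1}(U)\setminus (M\setminus K)$ contains no special point. Using a partition of unity, choose a horizontal distribution on $E$ which is tangent to $S$ and, on $K$, to the level sets of $r$. Let $E_1$ be the fiber of $E$ over $1$. Parallel transport along the straight segments in $D$ starting at $1$ gives a trivialization $E\cong D\times E_1$. It equals $(q,r)$ on $K$ and takes $S\cap E$ to $D\times (S\cap E_1)$. Together with the chart on $M$, this is the required isomorphism, with $e$ the inclusion of $N$ in the fiber. By relative minimality, $e$ is a placement.
\end{proof}

\subsection{Monodromy and positive factorizations} \

Choose a smooth non-increasing function $\beta$ on $[0,3]$ which is $0$ on $[2,3]$ and $1/2$ near $1$, and whose value on $[0,1/2]$ is $1$ in types I and III, and $1/2$ in type II. In the coordinate $u$, the maps
\[
u\longmapsto \exp(i\theta\beta(|u|))\,u,\qquad 0\leq\theta\leq 2\pi,
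\]
carry $N$ to the fiber of $M$ over $\exp(i\theta)$, preserving $Z$ and the value of $r$. Let $\mu\colon N\to N$ be the map for $\theta=2\pi$. The monodromy of $Y_e$ around $\partial D$ is then the class $\xi_e\in\Mod(\Sigma;P)$ of $e\mu e^{-1}$, extended by the identity.

These classes are exactly the three kinds of factors in \cite{BH2}. In type I, $\xi_e$ is the right-handed Dehn twist $t_c$. In type II, it is the half twist $\tau_\gamma$ along $\gamma=e([-1,1])$. In type III, it is the twist $\widetilde{t_c}$, which turns $c$ halfway around and exchanges the two marked points on it. The formula for $\mu$ has two consequences. Doubling $\beta$ shows that
\begin{equation}\label{E:square}
\xi_e^2=\prod_{d\subset \partial e(N)} t_d ,
\end{equation}
where $d$ runs over the boundary circles of $e(N)$. Deforming $\beta$ linearly to the constant $1/2$ shows that
\begin{equation}\label{E:rotation}
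\mu \text{ is isotopic to } \rho \text{ through diffeomorphisms of } (N,N\cap Z).
\end{equation}
Here and below, isotopies of $N$ need not fix its boundary pointwise.

A \emph{positive factorization} is a sequence of classes $\xi_j=\xi_{e_j}$, possibly empty, with $\xi_m\cdots\xi_1=1$. Given a triple, identify the fiber over a non-special value $p_0$ with $(\Sigma,P)$. Join $p_0$ to the special values $a_1,\ldots,a_m$ by simple paths, disjoint away from $p_0$ and numbered counterclockwise there. The corresponding meridians generate $\pi_1(S^2\setminus\{a_1,\ldots,a_m\},p_0)$ and have trivial product. By Lemma~\ref{L:block} their monodromies form a positive factorization, called a \emph{monodromy factorization} of the triple. The converse is contained in \cite{BH1}, and follows from the usual construction.

\begin{proposition}\label{P:existence}
Every positive factorization is a monodromy factorization of a triple.
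\end{proposition}

\begin{proof}
Attach the blocks $Y_{e_1},\ldots,Y_{e_m}$ to $D\times(\Sigma,P)$, in counterclockwise order, by fiberwise boundary connected sums at their fibers over $1$. The result fibers over a disk. Its boundary is a $(\Sigma,P)$--bundle with monodromy $\xi_m\cdots\xi_1=1$, so it can be capped off with another copy of $D\times(\Sigma,P)$. The three models satisfy Definition~\ref{D:multisection}, and the fibration is relatively minimal because the $e_j$ are placements.
\end{proof}

\section{Equivalence of fibrations via local symmetries}\label{S:equivalence}

\emph{Hurwitz equivalence} of positive factorizations is generated by two moves:
\begin{enumerate}
\item an \emph{elementary transformation} replaces adjacent factors $\xi_{j+1},\,\xi_j$ by $\xi_{j+1}\xi_j\xi_{j+1}^{-1},\,\xi_{j+1}$;
\item a \emph{global conjugation} conjugates all factors by one element of $\Mod(\Sigma;P)$.
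\end{enumerate}
Changes in the identification of the reference fiber give precisely the global conjugations. Up to isotopy, the systems of paths form one orbit of the braid group, whose standard generators act by elementary transformations; see \cite[\S8.2]{GS}. This is a statement about the punctured base alone, so it is unaffected by the marked points. Thus the monodromy factorizations of a triple make up exactly one Hurwitz equivalence class. In view of Proposition~\ref{P:existence}, Theorem~\ref{mainthm} is reduced to the following.

\begin{theorem}\label{T:equivalence}
Let $2-2g-n<0$. Two genus--$g$ Lefschetz fibrations with $n$--sections are isomorphic exactly when their monodromy factorizations lie in the same Hurwitz equivalence class.
\end{theorem}

We assume $2-2g-n<0$ from now on.

\subsection{Equivalence of blocks} \

A simple closed curve in $\Sigma\setminus P$ is \emph{essential} if it bounds no disk with at most one marked point. A \emph{multicurve} is a disjoint union of essential curves, no two of which are isotopic in $\Sigma\setminus P$. We use the following standard facts.

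\begin{itemize}
\item[(A)] A product of positive powers of the Dehn twists along the components of a multicurve determines the multicurve up to isotopy, together with the exponents \cite[\S3.3 and Lemma 3.17]{FM}.
\item[(B)] If two isotopic elements of $\Diff(\Sigma;P)$ preserve a multicurve $C$, then their restrictions to $\Sigma\setminus(C\cup P)$ are isotopic \cite[Proposition 3.20]{FM}.
\item[(C)] A mapping class of a sphere with two or three punctures is determined by its action on the punctures. The mapping class group of a sphere with four punctures maps onto $\PSL_2(\Z)$, with kernel a Klein four-group acting freely on the punctures \cite[\S2.2]{FM}. Hence the stabilizer of a puncture embeds in $\PSL_2(\Z)$.
\end{itemize}

\begin{lemma}\label{L:key}
If $e$ and $e'$ are placements with $\xi_e=\xi_{e'}$, then they have the same type, and
\[
e'=h\circ e\circ\sigma\qquad\text{for some } h\in\Diff_0(\Sigma;P) \text{ and } \sigma\in G .
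\]
Consequently there is an isomorphism $Y_e\to Y_{e'}$ which covers the identity of $D$ and equals $h$ on the fiber over $1$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_e=\xi_{e'}$, and let $A$ and $A'$ be the images of $e$ and $e'$.

\smallskip
\noindent\textbf{Step 1}: \emph{The types agree, and $A$ is isotopic to $A'$ relative to $P$.}
If $(g,n)=(0,3)$, only type II occurs, and both $A$ and $A'$ are complements of disk neighborhoods of the marked point fixed by $\xi$. In all other cases the components of $\partial A$ and $\partial A'$ are essential. By \eqref{E:square} and (A), they agree up to isotopy, counted with multiplicity. So the types agree: type II is the one with a single boundary circle, and type I is the one in which $\xi$ fixes $P$ pointwise.

If $\partial A$ consists of two isotopic curves, they cobound an unmarked annulus. This annulus is $A$ in type I, and the closure of $\Sigma\setminus A$ in type III. The same holds for $A'$, and the two annuli are isotopic since their cores are. Otherwise $\partial A$ is a multicurve, and we isotope $\partial A'$ onto it. Then $A=A'$, as each is the closure of the component of $\Sigma\setminus\partial A$ containing the two marked points exchanged by $\xi$.

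Composing $e'$ with an element of $\Diff_0(\Sigma;P)$ does not change $\xi_{e'}$. We may therefore assume that $e'=e\circ k$ for a diffeomorphism $k$ of $(N,N\cap Z)$.

\smallskip
\noindent\textbf{Step 2}: \emph{The map $k$ is isotopic to some $\sigma\in G$.}
Let $\Gamma$ be the group of isotopy classes of diffeomorphisms of $(N,N\cap Z)$. It is a subgroup of the mapping class group of $(\Int N)\setminus Z$, which is a sphere with two, three or four punctures in types I, II and III, respectively. By (C), $\Gamma=\{1,\iota\}$ in type I and $\Gamma=\{1,\rho\}$ in type II, so only type III remains.

Apply (B) to the extensions of $e\mu e^{-1}$ and $ek\mu k^{-1}e^{-1}$, with $C=\partial A$. (If the two boundary curves are isotopic, omit one of them from $C$; this only adds a collar to $\Int A$.) We get $\mu=k\mu k^{-1}$ in $\Gamma$. By \eqref{E:rotation}, $k$ commutes with $\rho$ in $\Gamma$, and hence so does $k\iota$. One of $k$ and $k\iota$ preserves each boundary circle of $N$. That one lies, together with $\rho$, in the stabilizer of a puncture, which embeds in
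\[
\PSL_2(\Z)\cong \Z/2*\Z/3 .
\]
The class $\rho$ has order two, since it exchanges the marked points. An involution in this free product commutes only with itself and the identity. Therefore $k\in\{1,\rho,\iota,\rho\iota\}$ in $\Gamma$.

\smallskip
\noindent\textbf{Step 3}: \emph{The isomorphism.}
Take an isotopy of $(N,N\cap Z)$ from the identity to $k\sigma^{-1}$, transfer it to $A$ by $e$, and extend it to $\Sigma$ using a collar outside $A$. It ends at a map $h\in\Diff_0(\Sigma;P)$ with $he\sigma=ek=e'$. Now define $Y_e\to Y_{e'}$ to be
\[
\sigma^{-1}\ \text{ on } M,\qquad \id\times h\ \text{ on } D\times(\Sigma\setminus e(N\setminus K)).
\]
The two maps respect the gluings along $K$, because $q\sigma^{-1}=q$ and $e'r\sigma^{-1}=e'\sigma^{-1}r=her$. They match the multisections, and they induce $h$ on the fiber over $1$ because $e'\sigma^{-1}=he$.
\end{proof}

\begin{remark}
The group $G$ preserves the segment $[-1,1]$ in type II and the circle $|u|=1$ in type III. So Lemma~\ref{L:key} also shows that $\tau_\gamma$ determines $\gamma$ and that $\widetilde{t_c}$ determines $c$, up to isotopy relative to $P$. These are Lemmas 3.2 and 3.4 of \cite{BH2}.
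\end{remark}

\subsection{Equivalence of triples} \

The other ingredient is a familiar consequence of the Earle--Eells theorem; compare \cite[Lemma 3.6]{BH2}.

\begin{lemma}\label{L:EE}
The group $\Diff_0(\Sigma;P)$ is simply connected.
\end{lemma}

\begin{proof}
Earle and Eells \cite{EE} proved that it is contractible when $(g,n)$ is $(0,3)$, $(1,1)$, or $(g,0)$ with $g\geq2$. We add the other marked points one at a time. For $s\notin P$, evaluation at $s$ is a fibration $\Diff_0(\Sigma;P)\to\Sigma\setminus P$, whose fiber has identity component $\Diff_0(\Sigma;P\cup\{s\})$. Since $\pi_2(\Sigma\setminus P)=0$, the fundamental group of this fiber injects into that of $\Diff_0(\Sigma;P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equivalence}]
An isomorphism carries a system of paths and an identification of the reference fiber to choices which give the same factorization for the other triple.

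Conversely, suppose that $(X,f,S)$ and $(X',f',S')$ have Hurwitz equivalent factorizations. By changing the choices for the second triple, we make the two factorizations equal. Take a diffeomorphism $\phi$ of $S^2$ sending $p_0$ to $p_0'$, each $a_j$ to $a_j'$, and the first system of paths to the second up to isotopy. Let $\psi_j\colon U_j\to D$ and $\psi_j'\colon U_j'\to D$ be small charts at $a_j$ and $a_j'$ given by Lemma~\ref{L:block}. By the uniqueness of tubular neighborhoods, we can isotope $\phi$, relative to $p_0$ and the $a_j$, so that $\psi_j'\circ\phi=\psi_j$ on each $U_j$. Replace $f'$ by $\phi^{-1}\circ f'$. The two triples now have the same charts $\psi_j$, and the same monodromy representation over $B=S^2\setminus\{a_1,\ldots,a_m\}$.

For $b\in B$, transport along a path from $p_0$ to $b$ identifies both fibers over $b$ with $(\Sigma,P)$, up to isotopy. Let $\mathcal{I}_b$ be the space of diffeomorphisms $f^{-1}(b)\to f'^{-1}(b)$ which correspond to elements of $\Diff_0(\Sigma;P)$ under these identifications. It does not depend on the path, because the monodromy representations agree. The spaces $\mathcal{I}_b$ form a locally trivial bundle $\mathcal{I}\to B$ with fiber $\Diff_0(\Sigma;P)$.

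Use such identifications at $b=\psi_j^{-1}(1)$. By Lemma~\ref{L:block}, the two triples over $U_j$ become blocks $Y_e$ and $Y_{e'}$. Their monodromies around $\partial U_j$ agree, so $\xi_e=\xi_{e'}$. Lemma~\ref{L:key} gives an isomorphism $\Phi_j$ over $U_j$ whose restriction to the fiber over $b$ lies in $\mathcal{I}_b$. By continuity, $\Phi_j$ defines a section of $\mathcal{I}$ over the connected set $U_j\setminus\{a_j\}$.

The rest of $B$ is obtained from these punctured disks by attaching cells of dimension at most two. The fiber of $\mathcal{I}$ is connected and, by Lemma~\ref{L:EE}, simply connected, so the sections extend to a continuous section over $B$. We make it smooth, without changing it near the $a_j$, by Steenrod approximation: a continuous section of a smooth bundle with Fr\'echet manifold fibers, if smooth near a closed subset of the finite-dimensional base, agrees on that subset with a smooth section \cite{Wockel}. The smooth section is an isomorphism of the two bundles of marked surfaces over $B$, equal to $\Phi_j$ near the $j$--th special fiber. It therefore extends to a diffeomorphism $\Phi\colon (X,S)\to(X',S')$ with $f'\circ\Phi=f$. This proves Theorem~\ref{T:equivalence}, and with it Theorem~\ref{mainthm}.
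\end{proof}

\end{document}
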